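\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\Prob{\mathbb P}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\cT{\mathcal T}
\def\fh{\mathfrak h}
\def\U{\mathrm U}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newcommand{\claim}[1]{\medskip\noindent{\sc Claim #1.}}
\newcommand{\pf}{\medskip\noindent{\em Proof.\/} }

\title[Temporal limit theorems for all irrational rotations]{Temporal distributional limit theorems for all irrational rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dolgopyat and Sarig showed that for almost every rotation of the circle, the ergodic sums of a piecewise smooth function satisfy no temporal distributional limit theorem. We find a necessary and sufficient condition for such a theorem, valid for every irrational rotation, every initial condition and every piecewise polynomial function. For the indicator of an interval it is a Lindeberg condition on the continued fraction, and the limit is Gaussian. For functions of bounded variation, the possible limits are exactly the non-degenerate self-decomposable laws.
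\end{abstract}

\maketitle

\section{Introduction and statement of main results}
\subsection{Background}
Let $\alpha=[0;a_1,a_2,\ldots]$ be irrational, with convergents $p_k/q_k$. Let $f:\T\to\R$ be a function of bounded variation and mean zero on $\T=\R/\Z$, and put
$$S_n(x):=f(x)+f(x+\alpha)+\cdots+f(x+(n-1)\alpha).$$
Following \cite{DS17}, these sums satisfy a {\em temporal distributional limit theorem (TDLT) on the orbit of $x$} if for some $A_N\in\R$, $B_N\to\infty$ and some non-constant random variable $Y$,
\begin{equation}\label{TDLT}
\frac{S_n(x)-A_N}{B_N}\Rightarrow Y\quad\text{as }N\to\infty,\text{ where }n\sim\U(0,\ldots,N-1).
\end{equation}
Only the time $n$ is random. The basic examples are
$$h(x):=\{x\}-\tfrac12\qquad\text{and}\qquad f_\beta(x):=1_{[0,\beta)}(x)-\beta .$$

Beck \cite{Be1,Be2} proved \eqref{TDLT} with a Gaussian limit for $h$ and for $f_\beta$ with $\beta$ rational, when $\alpha$ is a quadratic irrational and $x=0$; see \cite{ADDS,DS17} for other initial conditions. Bromberg and Ulcigrai \cite{BU} treated $f_\beta$ and all $x$, when $\alpha$ has bounded partial quotients and $\inf_{q\ne0}|q|\,\|q\alpha-\beta\|>0$. Borda \cite{Bo} treated functions of bounded variation whose temporal variance grows fast enough, when $\alpha=[0;a,a,\ldots]$. For $f_{1/2}$ and bounded partial quotients, Dolgopyat and Sarig \cite{DS26} recently obtained the order of $B_N$ and a local limit theorem.

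Typical rotations behave differently.

\begin{thm}[Dolgopyat \& Sarig \cite{DS18}, Fr\"uhwirth \& Hauke \cite{FH}]\label{ThOld}
Suppose $f$ has mean zero and is differentiable outside a finite set, with a derivative of bounded variation. For a.e. $\alpha$ there is no orbit with a TDLT.
\end{thm}

Little is known between these two extremes. Beck announced that his theorem for $h$ and $x=0$ holds whenever $a_K^2=o(a_1^2+\cdots+a_K^2)$, but according to \cite[\S1]{Bo} no detailed proof was published. To our knowledge, every limit found so far in \eqref{TDLT} is Gaussian. Two questions remain: {\em For which $\alpha$, $f$ and $x$ does a TDLT hold? Which laws can be the limit?}

We answer the first question for all piecewise polynomial functions, and the second for all functions of bounded variation.

\subsection{Main results}
We begin with the classical examples.

\begin{thm}\label{ThInterval}
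Let $\alpha$ be irrational, $\beta\in(0,1)$ and $\sigma_k:=a_{k+1}\|q_k\beta\|$. The following are equivalent:
\begin{enumerate}[(a)]
\item The ergodic sums of $f_\beta$ satisfy a TDLT on some orbit.
\item They satisfy a TDLT with Gaussian limit on every orbit.
\item $\beta\notin\Z\alpha+\Z$ and $\sigma_K^2=o\bigl(\sum_{k<K}\sigma_k^2\bigr)$ as $K\to\infty$.
\end{enumerate}
In this case $B_N^2\asymp\sum_{k<K}\sigma_k^2$ for $q_K\le N<q_{K+1}$. The same is true for $h$, with $\sigma_k:=a_{k+1}$ and without the condition on $\beta$.
\end{thm}

Thus Beck's condition is both sufficient and necessary. For rational $\beta$, the TDLT holds when $a_k=k$ and fails when $a_k=2^k$. For $\beta=\frac12$ it holds for some Liouville numbers: take $a_{k+1}=1$ when $q_k$ is odd, and $a_{k+1}$ huge when $q_k$ is even. We show in \S\ref{SSExamples} that {\em every} irrational $\alpha$ satisfies (c) for uncountably many $\beta$.

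A random variable $Y$ is {\em self-decomposable} if for each $c\in(0,1)$ it has the law of $cY+W_c$, for some $W_c$ independent of $Y$. These laws form L\'evy's class $L$.

\begin{thm}\label{ThLaws}
\begin{enumerate}[(a)]
\item If \eqref{TDLT} holds for some irrational $\alpha$, some $x$, and some $f$ of bounded variation and mean zero, then $Y$ is self-decomposable.
\item Every non-constant self-decomposable $Y$ is the limit in \eqref{TDLT} for some $\alpha$ and $x$, with $f=1_I-1_J$ for two arcs $I,J$ of equal length.
\end{enumerate}
\end{thm}

So all stable laws and all gamma laws occur. The uniform law, which appears along subsequences in \cite{DS18}, never does.

Both theorems come from an explicit model for the temporal distribution. Write $e(t):=e^{2\pi it}$, and for $k,K\ge2$ define
\begin{gather*}
w_m:=\frac{\hat f(m)}{e(m\alpha)-1},\qquad
\Psi_k(t):=\sum_{0<|j|\le a_{k+1}}w_{jq_k}\,e(jt),\\
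D_K:=\sum_{0<|m|<q_K}|w_m|^2,\qquad G_K:=D_K-\sum_{2\le k<K}\|\Psi_k\|_2^2\ \ge0 .
\end{gather*}
Let $U,U_2,U_3,\ldots$ be uniform on $[0,1)$ and let $\mathcal N$ be standard normal, all independent. Put
$$X_k:=\Psi_k(U_k),\qquad Z_K:=\sqrt{G_K}\,\mathcal N+\sum_{2\le k<K}X_k .$$
Then $Z_K$ has mean zero and variance $D_K$, and it does not involve $x$. The initial condition enters through
$$\Psi_{k,x}(t):=\Psi_k(q_kx+(-1)^kt)-\Psi_k(q_kx),\qquad \bar S_k(x):=\frac1{q_k}\sum_{n=0}^{q_k-1}S_n(x).$$
Finally, let $\omega_k:=q_k|q_k\alpha-p_k|$.

\begin{thm}\label{ThModel}
Let $\alpha$ be irrational and let $f$ have bounded variation and mean zero. Uniformly in $x\in\T$, $K\ge2$ and $1\le\ell\le a_{K+1}$,
$$\frac1{\ell q_K}\sum_{n=0}^{\ell q_K-1}e^{i\xi(S_n(x)-\bar S_K(x))}-\E\, e^{i\xi(Z_K+\Psi_{K,x}(\ell\omega_KU))}\xrightarrow[\xi\to0]{}0 .$$
\end{thm}

By L\'evy's continuity theorem, the ergodic sums and the model have the same limits under every centering and every scaling that tends to infinity.

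Call the pair $(f,\alpha)$ {\em tame} if there is $d$ such that each $\Psi_k$ is within uniform distance $d$ of a piecewise polynomial function with at most $d$ pieces and degree at most $d$. We check in \S\ref{SSResonant} that this holds in each of the following cases:
\begin{itemize}
\item $f$ is piecewise polynomial (e.g. a step function) and $\alpha$ is arbitrary;
\item $f$ is as in Theorem \ref{ThOld} and $q_{k+1}=O(q_k^2)$;
\item $f$ is arbitrary and $\alpha$ has bounded partial quotients.
\end{itemize}

\begin{thm}\label{ThCriterion}
Suppose $(f,\alpha)$ is tame, $x\in\T$, and $Y$ is non-constant. A TDLT with limit $Y$ holds on the orbit of $x$ iff there are $c_K\in\R$ and $b_K\to\infty$ such that
\begin{enumerate}[(i)]
\item $(Z_K-c_K)/b_K\Rightarrow Y$;
\item $\displaystyle\Delta_K(x):=\sup_{0<s\le1}\E\min\bigl(1,|\Psi_{K,x}(sU)|/b_K\bigr)\to0$.
\end{enumerate}
One can take $A_N=c_K+\bar S_K(x)$ and $B_N=b_K$ for $q_K\le N<q_{K+1}$.
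\end{thm}

In particular, up to an affine map the limit does not depend on $x$. The next theorem describes the set $\cT$ of those $x$ whose orbit has a TDLT. Let $m_k$ be a median of $X_k$, and let $\Lambda_K$ be the smallest $b\ge1$ such that
\begin{equation}\label{Lambda}
G_K+\sum_{2\le k<K}\E\min\bigl(b^2,(X_k-m_k)^2\bigr)\le b^2 .
\end{equation}

\begin{thm}\label{ThOrbits}
Suppose $(f,\alpha)$ is tame.
\begin{enumerate}[(a)]
\item $\cT\ne\varnothing$ iff {\rm(i)} holds with a non-constant $Y$, $b_K\to\infty$ and $b_{K+1}/b_K\to1$.
\item $\cT$ has measure zero or one. It has measure one iff
$$\Lambda_K\to\infty\quad\text{and}\quad\sum_k\Prob(|X_k-m_k|>\eps\Lambda_k)<\infty\ \text{ for all }\eps>0,$$
and then the limit is Gaussian.
\item $\cT$ is meagre or equal to $\T$. It equals $\T$ iff
$$D_K\to\infty\quad\text{and}\quad\|\Psi_K\|_\infty=o(\sqrt{D_K}),$$
and then \eqref{TDLT} holds with $Y=\mathcal N$, $A_N=\bar S_K(x)$ and $B_N=\sqrt{D_K}$ for $q_K\le N<q_{K+1}$.
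\end{enumerate}
\end{thm}

\noindent{\em Remark 1.\/} The conditions in Theorems \ref{ThCriterion} and \ref{ThOrbits} are sufficient for every $f$ of bounded variation and every $\alpha$. Tameness is used only to prove necessity, and we make no claim of necessity without it.

\medskip\noindent{\em Remark 2.\/} If the partial quotients are bounded, so is $\|\Psi_k\|_\infty$. Then either $\sum|w_m|^2<\infty$, that is, $f$ is an $L^2$-coboundary, or a Gaussian TDLT holds on every orbit. A statement of this kind was anticipated in \cite{Bo}.

\subsection{The structure of the proof}
We replace $S_n(x)$ by the values of $u_K:=-\bar S_K$, an approximate solution of the cohomological equation. There are four steps:
\begin{enumerate}[(1)]
\item The increments of the sequence $u_K$ are independent up to an error that is bounded uniformly in $K$ (\S\ref{ScLevels}). This already gives Theorem \ref{ThLaws}(a), in \S\ref{ScSD}.
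\item We cannot pay this error at every index $k$, because $b_K$ may grow very slowly. We group the indices into a bounded number of blocks, and treat each block using exact orthogonality and a BMO estimate (\S\ref{ScModel}).
\item For a tame pair, a non-negligible term $\Psi_{K,x}$ would give $Y$ a compactly supported factor of a kind that a self-decomposable law cannot have (\S\ref{ScCriterion}).
\item We analyze the model, in \S\S\ref{ScOrbits}--\ref{ScReal}.
\end{enumerate}

Several ingredients come from earlier work. The sum $D_K$ is the temporal variance studied by Beck and Borda \cite{Be2,Bo}. The contribution of one large partial quotient was analyzed in \cite{DS18,DS20,FH}, and the function $\Phi_k$ below appears in \cite{FH} for piecewise smooth $f$. The comparison of ergodic sums with lacunary series was used for spatial limit theorems in \cite{Hu,CIL}. For a temporal central limit theorem for odometers under a Feller-type condition, see \cite{AC}.

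\subsection{Notation}
$\U(0,\ldots,N-1)$ is the uniform distribution on these integers, $\Rightarrow$ is convergence in distribution, and $\|t\|:=\dist(t,\Z)$. Functions on $\T$ are random variables with respect to Lebesgue measure $\mes$. The indices $k$, called {\em levels}, start at $2$. The total variation of $f$ is $V$. The letter $C$ and the constants in $O(\cdot)$ depend only on $f$ and $\alpha$. We write $X\approx X'$ if $X$ and $X'$ can be coupled so that $|X-X'|\le C$.

\section{Independence of levels up to a bounded error}\label{ScLevels}
\subsection{Preliminaries}
Let $\theta_k:=q_k\alpha-p_k$, which has sign $(-1)^k$. We use the following standard facts \cite{Kh}:
\begin{gather*}
\frac1{2q_{k+1}}<|\theta_k|<\frac1{q_{k+1}},\qquad a_{k+1}<\frac1{\omega_k}<a_{k+1}+2,\\
q_{k+2}\ge2q_k,\qquad\sum_{j\le k}q_j\le4q_k,\qquad\sum_{j\ge k}\frac1{q_j}\le\frac4{q_k}.
\end{gather*}
Any $q_k$ consecutive points of an orbit are $1/(2q_k)$-separated. Splitting the sums into segments of length $q_k$, we get
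\begin{equation}\label{Sums}
\sum_{0<m<q_k}\frac1{q_k^2\|m\alpha\|^2}\le C,\qquad\sum_{m\ge q_k}\frac{\min(q_k^2,\|m\alpha\|^{-2})}{m^2}\le C.
\end{equation}
We also use $|\hat f(m)|\le V/|m|$ and the Denjoy--Koksma inequality $\|S_{q_k}\|_\infty\le C$.

\begin{lem}\label{LmDigits}
For every sequence $t_k\in\T$ there is $x$ such that $\|q_kx-t_k\|\le4/a_{k+1}$ for all $k$.
\end{lem}
\begin{proof}
Choose $x_k\in\R$ inductively with $q_kx_k=t_k \bmod1$ and $|x_{k+1}-x_k|\le1/q_{k+1}$. The limit $x$ satisfies $|x-x_k|\le4/q_{k+1}$.
\end{proof}

Say that a function $g$ is
\begin{itemize}
\item {\em $k$-flat} if $|g(y)-g(y')|\le C$ whenever $\|y-y'\|\le2/q_k$;
\item {\em $k$-invariant} if $|g(y+r\alpha)-g(y)|\le C$ for all $y$ and $0\le r\le q_k$.
\end{itemize}
As always, $C$ depends only on $f$ and $\alpha$. Put $u_k:=-\bar S_k$.

\begin{lem}\label{LmU}
\begin{enumerate}[(a)]
\item The functions $S_r$, $r\le q_k$, and $u_k$ are $k$-flat.
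\item $S_n(y)=u_k(y+n\alpha)-u_k(y)+O(n/q_k)$. In particular, $u_K-u_k$ is $k$-invariant for all $K\ge k$.
\item $\bigl\|u_k-\sum_{0<|m|<q_k}w_me(m\,\cdot)\bigr\|_2\le C$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $q=q_k$. If an arc has length at most $2/q$, its translates by $j\alpha$, $0\le j<q$, cover each point at most five times. This gives (a). Part (b) follows by summing the identity
$$u_k(y+\alpha)-u_k(y)=f(y)-S_q(y)/q.$$

For (c), we have
$$\hat u_k(m)=w_m\Bigl(1-\frac{e(mq\alpha)-1}{q(e(m\alpha)-1)}\Bigr).$$
Since $\|mq\alpha\|\le|m|/q$, this gives $|\hat u_k(m)-w_m|\le C(q\|m\alpha\|)^{-2}$. Also $|\hat u_k(m)|\le C|m|^{-1}\min(q,\|m\alpha\|^{-1})$, directly from the definition of $u_k$. Use the first bound for $|m|<q$, the second for $|m|\ge q$, and apply \eqref{Sums}.
\end{proof}

\subsection{The resonant part of a level}\label{SSResonant}
Let
$$F_k(t):=\sum_{i=0}^{q_k-1}f\Bigl(\frac{t+i}{q_k}\Bigr).$$
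This function has period one, mean zero and variation at most $V$, and $\hat F_k(j)=q_k\hat f(jq_k)$. Let $\Phi_k$ be the primitive of $F_k/(q_k\theta_k)$ with mean zero, and put $\psi_k(y):=\Psi_k(q_ky)$.

\begin{lem}\label{LmPhi}
\begin{enumerate}[(a)]
\item $\|\Psi_k-\Phi_k\|_\infty\le C$, and both functions have Lipschitz constant at most $Ca_{k+1}$.
\item $S_{sq_k}(y)=\Psi_k(q_ky+sq_k\theta_k)-\Psi_k(q_ky)+O(1)$ for integers $0\le s\le a_{k+1}$.
\item $u_{k+1}-u_k=\psi_k+O(1)$, and $G_{k+1}-G_k\le C$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $q,p,\theta,a$ for $q_k,p_k,\theta_k,a_{k+1}$.

(a) We have $\hat\Phi_k(j)=\hat f(jq)/(2\pi ij\theta)=O(a/j^2)$. So the frequencies $|j|>a$ contribute $O(1)$ to $\Phi_k$. For $0<|j|\le a$ we have $|j\theta|\le\frac12$, whence
$$w_{jq}=\hat f(jq)\Bigl(\frac1{2\pi ij\theta}-\frac12+O(j\theta)\Bigr)=\hat\Phi_k(j)-\frac{\hat F_k(j)}{2q}+O(\theta).$$
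The Fourier partial sums of $F_k$ are uniformly bounded by a multiple of $V$, being convolutions of $dF_k$ with the partial sums of $h$. This gives $\Psi_k=\Phi_k+O(1)$. Multiplying the coefficients by $j$ and summing gives $\Psi_k'=O(a)$. The bound for $\Phi_k'$ is clear.

(b) We have
$$S_{sq}(y)=\sum_{i=0}^{q-1}\sum_{r=0}^{s-1}f\bigl(y+ip/q+(r+i/q)\theta\bigr).$$
The inner sum is a Riemann sum for $\theta^{-1}\int_0^{s\theta}f(y+ip/q+t)\,dt$. Its error is at most the variation of $f$ on the arc of integration. These $q$ arcs are disjoint because $s|\theta|<1/q$. The sum of the integrals is $\Phi_k(qy+sq\theta)-\Phi_k(qy)$. Now use (a).

(c) Let $g:=u_{k+1}-u_k-\psi_k$. By (a) and Lemma \ref{LmU}, $g$ is $(k+1)$-flat and $k$-invariant. For $0\le s\le a$, both $u_{k+1}$ and $\psi_k$ change by $S_{sq}(y)+O(1)$ between $y$ and $y+sq\alpha$, while $u_k$ changes by $O(1)$. Writing $n=sq+r$, we get $g(y+n\alpha)=g(y)+O(1)$ for all $0\le n<q_{k+1}$. These points are $2/q_{k+1}$-dense, so $g$ has bounded oscillation. It has mean zero, so it is bounded.

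Finally, $G_{k+1}-G_k$ is the sum of $|w_m|^2$ over the $m$ with $q_k\le|m|<q_{k+1}$ and $q_k\nmid m$. By Lemma \ref{LmU}(c), its square root is $\|g\|_2+O(1)$.
\end{proof}

We can now verify the examples of tame pairs. If $f$ is piecewise polynomial with break points $\beta_i$, then $\Phi_k$ is piecewise polynomial with break points $q_k\beta_i$. If $f$ is as in Theorem \ref{ThOld}, it is the sum of a piecewise linear function and a function with Fourier coefficients $O(m^{-2})$. The latter contributes $O(q_{k+1}/q_k^2)$ to $\Phi_k$. If the partial quotients are bounded, then $\Psi_k=O(1)$.

\subsection{Independence}
A {\em block} is a set of consecutive levels $I=[k,k')$. Put
$$R_I:=u_{k'}-u_k-\sum_{j\in I}\psi_j,\qquad G_I:=G_{k'}-G_k .$$
Let $R_I^\sharp$ be the sum of $w_me(m\,\cdot)$ over those $q_k\le|m|<q_{k'}$ which are not among the frequencies of the $\psi_j$. By Lemma \ref{LmU}(c),
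\begin{equation}\label{Sharp}
\|R_I-R_I^\sharp\|_2\le C,\qquad\|R_I^\sharp\|_2^2=G_I.
\end{equation}

\begin{lem}\label{LmAdm}
Let $I=[k,k')$ and let $\chi_j:\R\to\R$ be $1$-Lipschitz. Then $\sum_{j\in I}\chi_j(\psi_j)$ and $R_I$ are $k'$-flat and $k$-invariant.
\end{lem}
\begin{proof}
On an arc of length $2/q_{k'}$, $\psi_j$ varies by at most $Cq_{j+1}/q_{k'}$. Translation by $r\alpha$, $r\le q_k$, changes $\psi_j$ by at most $Ca_{j+1}q_k|\theta_j|\le Cq_k/q_j$. Both bounds have bounded sums over $j\in I$. For $R_I$, use also Lemma \ref{LmU}.
\end{proof}

\begin{lem}\label{LmIndep}
If $g$ is $k$-flat and $g'$ is $k$-invariant, then
$$(g(U),g'(U))\approx(g(U'),g'(U)),$$
where $U'$ is an independent copy of $U$.
\end{lem}
\begin{proof}
Take independent $y$ uniform on $\T$, $r\sim\U(0,\ldots,q_k-1)$ and $t$ uniform on $[0,1/q_k)$. Put $y_1:=y+r\alpha$ and $y_2:=y+rp_k/q_k+t$. Both are uniform, $y_2$ is independent of $y$, and $\|y_1-y_2\|\le2/q_k$. Hence $(g(y_1),g'(y_1))=(g(y_2),g'(y))+O(1)$.
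\end{proof}

\begin{lem}\label{LmTime}
Let $\ell\ge1$ and $n\sim\U(0,\ldots,\ell q_k-1)$. Then $S_n(x)\approx u_k(U')+T$, where $U'$ is uniform and $T$ is independent of $U'$. If $\ell\le a_{k+1}$, one can take $T=\bar S_k(x)+\Psi_{k,x}(\ell\omega_kU)$.
\end{lem}
\begin{proof}
Write $n=sq_k+r$ with $0\le r<q_k$. Then $s$ and $r$ are independent and uniform. By Lemma \ref{LmU}(b),
$$S_n(x)=u_k(x+s\theta_k+r\alpha)+\bigl[S_{sq_k}(x)-u_k(x+s\theta_k)\bigr]+O(1).$$
As in the last proof, we may replace the argument of the first term by $U':=x+s\theta_k+rp_k/q_k+t$, which is uniform and independent of $s$. Let $T$ be the bracket.

If $\ell\le a_{k+1}$, then $|s\theta_k|\le1/q_k$. Flatness and Lemma \ref{LmPhi}(b) give $T=\bar S_k(x)+\Psi_{k,x}(s\omega_k)+O(1)$. Adding to $s$ an independent uniform variable on $[0,1)$ changes this by $O(1)$.
\end{proof}

\section{Proof of Theorem \ref{ThModel}}\label{ScModel}
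\subsection{Statement and plan of proof}
By Lemma \ref{LmTime}, it is enough to prove:

\begin{prop}\label{PrModel}
$\sup_K|\E e^{i\xi u_K}-\E e^{i\xi Z_K}|\to0$ as $\xi\to0$.
\end{prop}

Fix a small $\eps>0$ and put $\delta:=\eps^6$. In this section $\xi\ne0$ is small in terms of $\eps$. The symbol $o(1)$ denotes a quantity which tends to zero as $\xi\to0$ with $\eps$ fixed, uniformly in the levels and blocks. The constants $C$ do not depend on $\eps$.

Choose $\mu_k\in\R$ so that $\vt_k:=\xi(\psi_k-\mu_k)$ satisfies $\E e^{i\vt_k}=1-\tau_k$ with $0\le\tau_k\le1$. For a block $I$ define
\begin{gather*}
Q_I:=\E\exp i\Bigl(\xi R_I+\sum_{k\in I}\vt_k\Bigr),\qquad P_I:=e^{-\xi^2G_I/2}\prod_{k\in I}(1-\tau_k),\\
\tau(I):=\tfrac12\xi^2G_I+\sum_{k\in I}\tau_k .
\end{gather*}
Note that $0\le P_I\le e^{-\tau(I)}$. Since $u_2$ and $G_2$ are bounded, we have to compare $Q_{[2,K)}$ with $P_{[2,K)}$.

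\begin{lem}\label{LmBlock}
If $\tau(I)\le\delta$, then $Q_I=P_I+O(\sqrt\eps\,\delta)+o(1)$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{PrModel} given Lemma \ref{LmBlock}]
For adjacent blocks $I,I'$, Lemmas \ref{LmU} and \ref{LmIndep} give $Q_{I\cup I'}=Q_IQ_{I'}+O(\xi)$. If $I$ is a single level, then $Q_I=P_I+O(\xi)$ by Lemma \ref{LmPhi}(c).

Split $[2,K)$ greedily into blocks, each of which is a single level or has $\tau\le\delta$, so that the union of any two consecutive blocks has $\tau>\delta$. Let $M:=2\lceil\eps^{-1/4}/\delta\rceil$. Let $J$ be the union of the first $M$ blocks, or of all of them if there are fewer. Then
$$|Q_J-P_J|\le M\bigl(C\sqrt\eps\,\delta+o(1)\bigr)\le C\eps^{1/4}+o(1).$$
If $J\ne[2,K)$, then $P_{[2,K)}\le P_J\le\exp(-\eps^{-1/4})$ and $|Q_{[2,K)}|\le|Q_J|+o(1)$. In both cases $|Q_{[2,K)}-P_{[2,K)}|\le C\eps^{1/4}+o(1)$. Let $\xi\to0$ and then $\eps\to0$.
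\end{proof}

\subsection{Proof of Lemma \ref{LmBlock}}
Let $|t|_*:=\dist(t,2\pi\Z)$, and let $\chi(t)$ be $\arcsin(\sin t)$ clipped to $[-\eps,\eps]$. This function is $1$-Lipschitz, $|\chi(t)|\le\min(\eps,|t|_*)$, and $\chi(t)=t\bmod2\pi$ when $|t|_*\le\eps$. Put
$$s_k:=\chi(\vt_k),\qquad E_k:=\{|\vt_k|_*>\eps\},\qquad E_k^*:=\{|\vt_k|_*>\eps/2\}.$$
We have $\E|\vt_k|_*^2\le C\tau_k$, $\E\sin\vt_k=0$ and $|\chi(t)-\sin t|\le2|t|_*^2/\eps$. Therefore
\begin{equation}\label{Basic}
\E s_k^2\le C\tau_k,\qquad|\E s_k|\le C\tau_k/\eps,\qquad\mes E_k^*\le C\tau_k/\eps^2.
\end{equation}
For a block $J\subset I$ let $\Sigma_J:=\xi R_J+\sum_{k\in J}s_k$. Lemma \ref{LmAdm} applies to $\Sigma_J/\xi$.

\claim1 $\E\Sigma_J^2=\xi^2G_J+\sum_{k\in J}\E s_k^2+O(\delta^2/\eps^2)+o(1)$. In particular, $\|\Sigma_J\|_2\le C\sqrt\delta$.

\pf The frequencies of $s_k$ are multiples of $q_k$. Write $s_k=\E s_k+l_k+t_k$, where $l_k$ contains the frequencies $0<|m|<q_{k+1}$ and $t_k$ contains the rest.

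The function $s_k'-\xi\psi_k'$ vanishes a.e. outside $E_k$, and is $O(\xi q_{k+1})$ by Lemma \ref{LmPhi}(a). As $\psi_k$ has no frequencies $|m|\ge q_{k+1}$, Parseval's identity gives
$$\sum_m\frac{m^2}{q_{k+1}^2}|\hat t_k(m)|^2\le C\xi^2\mes E_k .$$
So $\sum_{k\in J}\|t_k\|_2^2=o(1)$ by \eqref{Basic}. By the Cauchy--Schwarz inequality, also
$$\Bigl\|\sum_{k\in J}t_k\Bigr\|_2^2\le\sum_{m\neq0}\Bigl(\sum_{k:\,q_{k+1}\le|m|}\frac{q_{k+1}^2}{m^2}\Bigr)\sum_{k\in J}\frac{m^2}{q_{k+1}^2}|\hat t_k(m)|^2=o(1).$$
Together with \eqref{Sharp}, this shows that $\Sigma_J$ is within $o(1)$ in $L^2$ of
$$\sum_{k\in J}\E s_k+\xi R_J^\sharp+\sum_{k\in J}l_k.$$
The constant term, $R_J^\sharp$ and the $l_k$ have pairwise disjoint spectra. Moreover $\|l_k\|_2^2=\E s_k^2-(\E s_k)^2-\|t_k\|_2^2$. The claim follows from \eqref{Basic}.

\claim2 $\E|\Sigma_I|^3\le C\sqrt\eps\,\delta$.

\pf We first bound the mean oscillation of $\Sigma_I$ on an arc $A$. Write $I=[k,k')$. Let $j$ be the first level in $I$ with $q_j\mes A\ge1$, or $j:=k'$ if there is none. Then
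$$\Sigma_I=\Sigma_{[k,j-1)}+\Sigma_{\{j-1\}}+\Sigma_{[j,k')},$$
where the first two terms are absent if $j=k$, and the last is absent if $j=k'$.

The first term varies by $O(\xi)$ on $A$, by flatness. The second is bounded by $\eps+O(\xi)$, by Lemma \ref{LmPhi}(c). The third changes by $O(\xi)$ under translation by $r\alpha$, $0\le r<q_j$. The corresponding translates of $A$ cover each point at most $3q_j\mes A$ times. Hence the average of $|\Sigma_{[j,k')}|$ over $A$ is at most $3\|\Sigma_{[j,k')}\|_1+O(\xi)\le C\sqrt\delta$.

Thus $\|\Sigma_I\|_{\rm BMO}\le C\eps$. The John--Nirenberg inequality \cite{JN} says that $\|g-\E g\|_{10}\le C\|g\|_{\rm BMO}$, so $\|\Sigma_I\|_{10}\le C\eps$. By H\"older's inequality,
$$\E|\Sigma_I|^3\le\|\Sigma_I\|_2^{7/4}\|\Sigma_I\|_{10}^{5/4}\le C\eps^{13/2}=C\sqrt\eps\,\delta .$$

\claim3 $Q_I=\E e^{i\Sigma_I}+\sum_{k\in I}\E(e^{i\vt_k}-e^{is_k})+O(\eps\delta)$.

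\pf Let $\Theta:=\xi R_I+\sum_{k\in I}\vt_k$. Outside $E_k$ we have $e^{i\vt_k}=e^{is_k}$. By considering the points which belong to none, one, or several of the $E_k$, we get
$$\Bigl|e^{i\Theta}-e^{i\Sigma_I}-\sum_k(e^{i\vt_k}-e^{is_k})\Bigr|\le2\sum_k1_{E_k}|\Sigma_I-s_k|+6\sum_{j<k}1_{E_j\cap E_k}.$$
Lemma \ref{LmIndep} gives $\mes(E_j\cap E_k)\le\mes E_j^*\,\mes E_k^*$. Next, $\Sigma_I-s_k=\Sigma_J+\Sigma_{J'}+O(\xi)$, where $J$ and $J'$ are the parts of $I$ below and above $k$. Apply Lemma \ref{LmIndep} to the pairs $(\Sigma_J/\xi,\psi_k)$ and $(\psi_k,\Sigma_{J'}/\xi)$. With Claim 1 this gives
$$\E\bigl(1_{E_k}|\Sigma_I-s_k|\bigr)\le C\sqrt\delta\,\mes E_k^*.$$
By \eqref{Basic}, the total error is $O(\delta^{3/2}\eps^{-2}+\delta^2\eps^{-4})=O(\eps\delta)$.

\medskip
We now combine the claims. Since $\E R_I=0$, Claims 1 and 2 give
$$\E e^{i\Sigma_I}=1+i\sum_k\E s_k-\tfrac12\xi^2G_I-\tfrac12\sum_k\E s_k^2+O(\sqrt\eps\,\delta)+o(1).$$
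Also $\E(e^{i\vt_k}-e^{is_k})=-\tau_k-i\E s_k+\frac12\E s_k^2+O(\eps\tau_k)$. By Claim 3,
$$Q_I=1-\tau(I)+O(\sqrt\eps\,\delta)+o(1).$$
As $P_I=1-\tau(I)+O(\delta^2)$, the lemma follows.\hfill$\Box$

\section{Temporal limits are self-decomposable}\label{ScSD}
We shall often use the {\em convergence of types}: if one sequence converges to non-constant limits under two normalizations, then the limits differ by an affine map. If the limits are equal, the ratio of the scalings tends to one, and the difference of the centerings is negligible with respect to the scalings.

\begin{proof}[Proof of Theorem \ref{ThLaws}(a)]
Let $\nu_N$ be the law of $S_n(x)$, $n\sim\U(0,\ldots,N-1)$. We claim that
\begin{equation}\label{Slow}
\sup_{\ell\ge1}\bigl|B_{(\ell+1)q_k}/B_{\ell q_k}-1\bigr|\xrightarrow[k\to\infty]{}0 .
\end{equation}
It suffices to check this along subsequences on which $\ell$ tends to infinity or is constant. In the first case, the total variation distance between $\nu_{\ell q_k}$ and $\nu_{(\ell+1)q_k}$ tends to zero. In the second case, both laws are within a bounded coupling distance of $\nu_{q_k}$, because $S_{sq_k+r}(x)=S_r(x)+O(s)$ for $r<q_k$. In both cases the convergence of types gives \eqref{Slow}.

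Fix $c\in(0,1)$. Since $B_{\ell q_k}\to\infty$ as $\ell\to\infty$, \eqref{Slow} provides $\ell_k$ with $B_{q_k}/B_{\ell_kq_k}\to c$. By Lemma \ref{LmTime} with $\ell=1$, the variable $u_k/B_{q_k}$ converges to $Y$ after centering. So $u_k/B_{\ell_kq_k}$ converges to $cY$ after centering. By the same lemma with $\ell=\ell_k$, adding an independent variable to it gives a sequence which converges to $Y$. These independent variables are therefore tight, and any of their limit points serves as $W_c$.
\end{proof}

We recall some properties of a non-constant self-decomposable $Y$, all from \cite[\S\S7, 15, 24, 27]{Sa}:
\begin{enumerate}[(L1)]
\item $Y$ has no atoms, and its characteristic function has no zeros.
\item $Y$ and each $W_c$ are infinitely divisible.
\item The L\'evy measure of $Y$ is $\kappa(z)\,dz/|z|$, where $\kappa\ge0$ is non-decreasing on $(-\infty,0)$ and non-increasing on $(0,\infty)$.
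\end{enumerate}
We also use the fact that a bounded infinitely divisible random variable is constant \cite[\S24]{Sa}.

\begin{lem}\label{LmNoFactor}
Let $Y$ be non-constant and self-decomposable, and let $W$ be bounded and independent of $Y$. If $Y+W$ has the law of $\lambda Y+c$ with $\lambda>0$, then $W$ is constant.
\end{lem}
\begin{proof}
By (L1), $\E e^{i\xi W}=e^{i\xi c}\,\E e^{i\xi\lambda Y}/\E e^{i\xi Y}$. If $\lambda\le1$, the right side has modulus at least one for all $\xi$. If $\lambda>1$, then $W$ has the law of $c+\lambda W_{1/\lambda}$, so it is bounded and infinitely divisible.
\end{proof}

\section{Proof of Theorem \ref{ThCriterion}}\label{ScCriterion}
\subsection{Sufficiency}
Assume (i) and (ii), and put $A_K':=c_K+\bar S_K(x)$. By Theorem \ref{ThModel}, uniformly in $1\le\ell\le a_{K+1}$,
\begin{equation}\label{Multiples}
(S_n(x)-A_K')/b_K\Rightarrow Y,\qquad n\sim\U(0,\ldots,\ell q_K-1).
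\end{equation}
Condition (ii) with $s=1$ says that
\begin{equation}\label{Negligible}
(X_K-\Psi_K(q_Kx))/b_K\to0\quad\text{in probability}.
\end{equation}
As $G_{K+1}-G_K\le C$, we get $(Z_{K+1}-c_K-\Psi_K(q_Kx))/b_K\Rightarrow Y$. By the convergence of types and Lemma \ref{LmPhi}(c),
\begin{equation}\label{Ratio}
b_{K+1}/b_K\to1,\qquad A_{K+1}'-A_K'=o(b_K).
\end{equation}

Now let $q_K\le N<q_{K+1}$, and fix $L\in\N$ and $\eps>0$. Repeated division gives
$$N=\sum_{j=K-L}^K\ell_jq_j+N',\qquad0\le\ell_j\le a_{j+1},\quad 0\le N'<q_{K-L}.$$
Accordingly, split $[0,N)$ into a remainder of length $N'$ and the segments $[n_j,n_j+\ell_jq_j)$, where $n_j:=\sum_{i>j}\ell_iq_i$. We have $\|n_j\alpha\|\le4/q_{j+1}$. By Lemma \ref{LmU}(a),
$$S_{n_j+r}(x)=S_{n_j}(x)+S_r(x)+O(1)\qquad(0\le r<\ell_jq_j).$$

Suppose $\ell_jq_j\ge\eps N$. For $i>j$ we then have $\ell_i\le N/q_{j+1}\le1/\eps$, so $S_{n_j}(x)=O(L/\eps)$ by the Denjoy--Koksma inequality. By \eqref{Multiples} and \eqref{Ratio}, the law of $(S_n(x)-A_K')/b_K$ on this segment tends to that of $Y$. The other segments and the remainder make up a fraction at most $(L+1)\eps+2^{-\lfloor L/2\rfloor}$ of $[0,N)$. Letting $N\to\infty$, then $\eps\to0$, and then $L\to\infty$, we obtain \eqref{TDLT}.\hfill$\Box$

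\subsection{Necessity}
Assume \eqref{TDLT}, and put $b_K:=B_{q_K}$ and $c_K:=A_{q_K}-\bar S_K(x)$. Theorem \ref{ThModel} with $\ell=1$ gives (i), because $\Psi_{K,x}(\omega_KU)=O(1)$. By \S\ref{ScSD}, $Y$ is self-decomposable.

By tameness there are points $0=t_0<t_1<\cdots<t_{d'}=1$, depending on $K$, with $d'\le d+1$, such that on each piece $[t_i,t_{i+1}]$ the function $\Psi_{K,x}/b_K$ is within $o(1)$ of a polynomial of degree at most $d$. We use the Remez inequality in the following form:
\begin{itemize}
\item[(R)] If a polynomial of degree at most $d$ is bounded by $M$ on a subset of an interval of relative measure $\frac12$, then it is bounded by $C_dM$ on the whole interval.
\end{itemize}
Define
$$\gamma_K(s):=\inf_{c\in\R}\E\min\bigl(1,|\Psi_{K,x}(sU)-c|/b_K\bigr).$$

\claim1 $\sup_{0<s\le1}\gamma_K(s)\to0$.

\pf Suppose not. The function $\gamma_K$ is continuous, and $\gamma_K(s)\le Cs/(\omega_Kb_K)$. So along a subsequence there are $s_K$ with $\gamma_K(s_K)=\gamma$, for a fixed $\gamma\in(0,\frac14)$, and $s_K/\omega_K\to\infty$. We pass to further subsequences without comment.

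Let $W_K$ be $\Psi_{K,x}(s_KU)/b_K$, centered so that $\Prob(|W_K|\le1)\ge\frac12$. Let $Y_K:=(Z_K-c_K)/b_K$ and $\ell_K:=\lfloor s_K/\omega_K\rfloor-2\le a_{K+1}$. The total variation distance between $s_KU$ and $\ell_K\omega_KU$ tends to zero. So Theorem \ref{ThModel} and \eqref{TDLT} at time $\ell_Kq_K$ give $\lambda_K>0$ and $c_K'$ with
$$(Y_K+W_K-c_K')/\lambda_K\Rightarrow Y .$$
If $\lambda_K\to\infty$, then $Y$ has an atom, contrary to (L1). If $\lambda_K\to0$, then $Y_K+W_K$ is asymptotically constant. By independence so is $Y_K$, contrary to (i). Hence we may assume $\lambda_K\to\lambda\in(0,\infty)$.

It follows that $W_K-c_K'$ is tight, and then that $c_K'$ is bounded. So we may assume $W_K\Rightarrow W$, where $Y+W$ has the law of $\lambda Y+c$. The variable $W$ is not constant, because $\gamma>0$.

On the other hand, $W$ is bounded. Indeed, we may assume that the proportion of $[0,s_K]$ taken by each piece converges. On a piece with a positive limiting proportion, tightness and (R) show that $W_K$ is uniformly bounded. The other pieces do not affect the limit. This contradicts Lemma \ref{LmNoFactor}.

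\medskip
Fix $\eta\in(0,1)$, and call a piece {\em long} if $t_{i+1}\ge(1+\eta)t_i$. The first piece is long.

\claim2 $\Psi_{K,x}/b_K\to0$ uniformly on the long pieces.

\pf A long piece takes up a proportion at least $\eta/2$ of $[0,t_{i+1}]$. By Claim 1 with $s=t_{i+1}$ and (R), $\Psi_{K,x}/b_K$ is within $o(1)$ of a constant on the whole piece. For the first piece this constant is $o(1)$, since $\Psi_{K,x}(0)=0$.

Let $[t_i,t_{i+1}]$ be a later long piece and $[t_j,t_{j+1}]$ the preceding long one. Then $t_{j+1}\ge(1+\eta)^{-d}t_i$. So each of the two takes up a proportion of $[0,(1+\eta)t_i]$ which is bounded below in terms of $\eta$ and $d$. By Claim 1 with $s=(1+\eta)t_i$, their constants differ by $o(1)$. The claim follows by induction.

\medskip
A piece which is not long takes up a proportion at most $\eta$ of any interval $[0,s]$. So $\limsup\Delta_K(x)\le d\eta$. Since $\eta$ is arbitrary, (ii) holds.\hfill$\Box$

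\section{Proof of Theorem \ref{ThOrbits}}\label{ScOrbits}
\subsection{Preliminaries}
Condition (i) does not involve $x$. By the convergence of types, one sequence $b_K$ serves for all $x\in\cT$. Since $Y$ is non-constant, Chebyshev's inequality gives
\begin{equation}\label{Cheb}
b_K=O(\sqrt{D_K}).
\end{equation}
In this section the constants may also depend on the sequence $b_K$.

For $g\ge0$ on $\T$, let $Mg(t)$ be the supremum of the averages of $g$ over the arcs with an endpoint at $t$. The Hardy--Littlewood inequality says that $\mes\{Mg>\lambda\}\le C\|g\|_1/\lambda$. Put $g_k:=\min(1,|\Psi_k-m_k|/b_k)$. Then
\begin{equation}\label{Max}
\Delta_k(x)\le g_k(q_kx)+Mg_k(q_kx)\le2Mg_k(q_kx).
\end{equation}

\subsection{Proof of (a)}
Necessity follows from Theorem \ref{ThCriterion} and \eqref{Ratio}.

Conversely, assume (i) and $b_{K+1}/b_K\to1$. Comparing the characteristic functions of $Z_K$ and $Z_{K+1}$, we get $|\E e^{i\xi X_K/b_K}|\to1$ for all small $\xi$. So $(X_K-m_K)/b_K\to0$ in probability, that is, $\|g_k\|_1\to0$. By the maximal inequality there are $t_k$ with $Mg_k(t_k)\to0$. Take $x$ as in Lemma \ref{LmDigits}. Both $g_k$ and $Mg_k$ have Lipschitz constant at most $Ca_{k+1}/b_k$, so
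$$Mg_k(q_kx)\le Mg_k(t_k)+C/b_k\to0.$$
By \eqref{Max}, $x$ satisfies (ii).\hfill$\Box$

\subsection{Proof of (b)}
The left side of \eqref{Lambda} divided by $b^2$ is continuous and non-increasing in $b$. So \eqref{Lambda} holds for all $b\ge\Lambda_K$, with equality at $b=\Lambda_K$ if $\Lambda_K>1$. Also, $\Lambda_K$ is non-decreasing in $K$.

\medskip\noindent{\em Sufficiency.\/} Choose $\eps_k\in(0,1]$ tending to zero so slowly that the events $\Omega_k:=\{|X_k-m_k|>\eps_k\Lambda_k\}$ have summable probabilities. Let $\bar X_k$ be $X_k-m_k$ clipped to $[-\eps_k\Lambda_k,\eps_k\Lambda_k]$, and put
$$b_K^2:=G_K+\sum_{k<K}\Var\bar X_k\le\Lambda_K^2 .$$
As $\bar X_k$ has median zero, $\E\bar X_k^2\le2\Var\bar X_k$. For large $K$, equality in \eqref{Lambda} gives
$$1\le\frac{2b_K^2}{\Lambda_K^2}+\sum_{k<K}\E\Bigl[1_{\Omega_k}\min\Bigl(1,\frac{(X_k-m_k)^2}{\Lambda_K^2}\Bigr)\Bigr].$$
The sum tends to zero by dominated convergence, so $b_K\asymp\Lambda_K$. In particular $\max_{k<K}\|\bar X_k\|_\infty=o(b_K)$. Almost surely, only finitely many $\Omega_k$ occur. Lindeberg's theorem now gives (i) with $Y=\mathcal N$.

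Fix $\eps>0$ and let $E_k:=\{|\Psi_k-m_k|>\eps b_k\}$. Then $Mg_k\le\eps+M1_{E_k}$, and
$$\sum_k\mes\{M1_{E_k}>\eps\}\le C\eps^{-1}\sum_k\mes E_k<\infty.$$
By \eqref{Max} and the Borel--Cantelli lemma, $\limsup\Delta_k(x)\le4\eps$ for a.e. $x$. So (ii) holds a.e.

\medskip\noindent{\em Necessity.\/} Suppose $\cT$ is not a null set. Then (i) holds, and (ii) holds on a Borel set of positive measure. On this set $\psi_k(x)-m_k=o(b_k)$, by \eqref{Negligible}. We claim that
\begin{equation}\label{Series}
\sum_k\Prob(|X_k-m_k|>2\eps b_k)<\infty\qquad\text{for all }\eps>0 .
\end{equation}
Choose $k_0$ and a set $A$ of positive measure on which $|\psi_j-m_j|\le\eps b_j$ for all $j\ge k_0$. Let $A_k$ be the union of the arcs $[i/q_k,(i+1)/q_k)$ which meet $A$. For $j<k$ the function $\psi_j$ is $k$-flat. So if $k_0$ is large, then $|\psi_j-m_j|\le2\eps b_j$ on $A_k$ for $k_0\le j<k$. Therefore the sets
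$$A_k\cap\{|\psi_k-m_k|>2\eps b_k\}\qquad(k\ge k_0)$$
are pairwise disjoint. Since $\psi_k$ has period $1/q_k$, the $k$-th set has measure at least $\mes A\cdot\Prob(|X_k-m_k|>2\eps b_k)$. This proves \eqref{Series}.

It remains to show that $b_K=O(\Lambda_K)$. For $k\le K$ the variable $Z_K$ has the law of $Z_k$ plus an independent variable, so (i) gives $b_k\le Cb_K$. By \eqref{Series} and dominated convergence,
$$\sum_{k<K}\Prob(|X_k-m_k|>\eps b_K)\to0\qquad\text{for every }\eps>0 .$$
Suppose $\Lambda_K=o(b_K)$ along a subsequence. Clipping each $X_k-m_k$ at $\pm\eps b_K$ does not change the limit in (i). By \eqref{Lambda} with $b=\eps b_K$, the clipped sum has variance at most $\eps^2b_K^2$. So $\Var Y\le\eps^2$ for all $\eps$, which is a contradiction.\hfill$\Box$

\subsection{Proof of (c)}
If the two conditions hold, then $\max_{k\le K}\|\Psi_k\|_\infty=o(\sqrt{D_K})$. Lindeberg's theorem gives (i) with $c_K=0$, $b_K=\sqrt{D_K}$ and $Y=\mathcal N$. Condition (ii) holds for every $x$.

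Conversely, suppose $\cT$ is not meagre. By \eqref{Cheb}, it suffices to show that $\|\Psi_K\|_\infty=o(b_K)$. Otherwise, for infinitely many $K$, the oscillation of $\Psi_K$ on one of its at most $d$ pieces exceeds a fixed positive multiple of $b_K$. Let $t_K$ be the initial point of this piece in the direction $(-1)^K$, and let $s$ be its length. By (R) on $[0,s]$, there is a fixed $c>0$ such that $\Delta_K(x)>c$ whenever $q_Kx=t_K\bmod1$.

The function $\Delta_K$ is lower semicontinuous. So for these $K$ the set $\{\Delta_K>c\}$ is open and $1/q_K$-dense. The points which lie in infinitely many of these sets form a dense $G_\delta$ set disjoint from $\cT$. This is a contradiction.\hfill$\Box$

\section{Proof of Theorem \ref{ThInterval}}\label{ScInterval}
\subsection{The variance}
For $f=f_\beta$ we have $F_k=f_v$ with $v:=\{q_k\beta\}$. Thus $\Phi_k$ has one increasing and one decreasing linear piece, and $\Phi_k(U)$ is uniformly distributed on a centered interval of length $v(1-v)/\omega_k$. This length lies between $\sigma_k/2$ and $3\sigma_k$. For $f=h$ we have $F_k=h$, and $\Phi_k$ is $\pm1/\omega_k$ times a fixed function. In both cases,
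\begin{equation}\label{Shape}
X_k=\lambda_kX_k^0+O(1),\qquad|\lambda_k|\asymp\sigma_k,
\end{equation}
where $X_k^0$ has a fixed law, which is bounded and non-degenerate.

\begin{lem}\label{LmVar}
In both cases $1+D_K\asymp1+\sum_{k<K}\sigma_k^2$. For $f_\beta$, the series $\sum\sigma_k^2$ converges iff $\beta\in\Z\alpha+\Z$.
\end{lem}
\begin{proof}
The lower bound follows from $|w_{q_k}|\ge\sigma_k/C$. By Lemma \ref{LmPhi}(c) and \eqref{Shape},
\begin{equation}\label{OneLevel}
D_{k+1}-D_k\le C(1+\sigma_k^2).
\end{equation}
This settles the case of $h$.

For $f_\beta$, call a level {\em quiet} if $\sigma_k<\frac13$. The other levels contribute $O(\sum_{k<K}\sigma_k^2)$ to $D_K$, and they split the quiet levels below $K$ into at most $1+9\sum_{k<K}\sigma_k^2$ runs. So it suffices to show that a run $k_0\le j\le k_1$ of quiet levels contributes $O(1)$. We may assume $k_1>k_0$.

Let $e_j\in(-\frac13,\frac13)$ be congruent to $q_j\beta$ modulo one. For $k_0<j<k_1$, the integer $e_{j+1}-a_{j+1}e_j-e_{j-1}$ has absolute value less than one, so it vanishes. The sequences $q_j$ and $\theta_j$ satisfy the same recursion, and $q_j\theta_{j+1}-q_{j+1}\theta_j=\pm1$. Hence $e_j=Aq_j+B\theta_j$ for $k_0\le j\le k_1$. Solving for $A$ at the top of the run and for $B$ at the bottom gives
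$$|A|\le1/q_{k_1},\qquad|B|\le q_{k_0+1}.$$
The vectors $(q_j,p_j)$ and $(q_{j+1},p_{j+1})$ form a basis of $\Z^2$. Therefore $m\beta=Am+B(m\alpha-p)\bmod1$ for all integers $m,p$. In particular,
\begin{equation}\label{Run}
B\in\Z,\qquad\beta=A+B\alpha\bmod1,
\end{equation}
and $\|m\beta\|\le|m|/q_{k_1}+\min(1,q_{k_0+1}\|m\alpha\|)$. As $|w_m|\le C\|m\beta\|/(|m|\,\|m\alpha\|)$, the two bounds in \eqref{Sums} give $D_{k_1}-D_{k_0+1}\le C$. The two end levels contribute $O(1)$ by \eqref{OneLevel}.

If $\sum\sigma_k^2<\infty$, all large levels are quiet. Then $A=0$ in \eqref{Run}, and $\beta\in\Z\alpha+\Z$. Conversely, if $\beta=B\alpha\bmod1$ with $B\in\Z$, then $\sigma_k\le|B|/q_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThInterval}]
Assume (a). By Theorem \ref{ThCriterion}, \eqref{Negligible} and \eqref{Shape}, $\sigma_K=o(b_K)$. By \eqref{Cheb}, $D_K\to\infty$ and $\sigma_K^2=o(D_K)$. Lemma \ref{LmVar} gives (c).

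Assume (c). By Lemma \ref{LmVar} and \eqref{Shape}, $D_K\to\infty$ and $\|\Psi_K\|_\infty=o(\sqrt{D_K})$. Theorem \ref{ThOrbits}(c) gives (b), with $B_N^2=D_K$. Finally, (b) implies (a).
\end{proof}

\subsection{Two consequences}\label{SSExamples}
First, let $\alpha$ be any irrational. For non-empty $\mathcal J\subset4\N$, put $\beta:=\sum_{j\in\mathcal J}\theta_j$. These numbers are distinct and lie in $(0,1)$, because $0<\theta_{j+4}<\theta_j/4$ for even $j$. Since $q_k\theta_j=q_j\theta_k\bmod1$,
$$\|q_k\beta\|\le\sum_{j<k}q_j|\theta_k|+\sum_{j\ge k}q_k|\theta_j|\le\frac{8q_k}{q_{k+1}}.$$
So $\sigma_k\le8$. All but countably many of these $\beta$ lie outside $\Z\alpha+\Z$, and for them a Gaussian TDLT holds on every orbit.

Second, suppose that $\alpha$ has bounded partial quotients and that $\inf_{q\ne0}|q|\,\|q\alpha-\beta\|>0$. By \eqref{Run}, the runs of quiet levels have bounded length. Hence $D_K\asymp K$ and $B_N\asymp\sqrt{\ln N}$. This order was conjectured by Bromberg and Ulcigrai. It was proved under further assumptions on $\beta$ in \cite{Bo}, and for $\beta=\frac12$ in \cite{DS26}.

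\section{Every self-decomposable law occurs}\label{ScReal}
\subsection{Sums of two-valued random variables}
The first step of the next proof is the known fact that the generalized Dickman laws generate the class $L$.

\begin{lem}\label{LmBernoulli}
Let $Y$ be non-constant and self-decomposable. There are independent random variables $W_k$, equal to $H_k\ne0$ with probability $\rho_k\in(0,\frac12)$ and to $0$ otherwise, and constants $c_K,b_K$, such that
$$\frac{b_{K+1}}{b_K}\to1,\qquad\frac{b_K}K\to\infty,\qquad\frac1{b_K}\Bigl(\sum_{k<K}W_k-c_K\Bigr)\Rightarrow Y .$$
\end{lem}
\begin{proof}
Approximate the function $\kappa$ in (L3) from below by monotone step functions with bounded support. A Gaussian component of variance $\sigma^2$ is the limit, after centering, of the laws with $\kappa=2\sigma^2z_0^{-2}1_{(0,z_0)}$ as $z_0\to0$. Hence $Y$ is a limit of translates of laws whose characteristic function is
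\begin{equation}\label{Dickman}
\exp\sum_{r=1}^Rv_r\int_0^1(e^{i\xi z_rs}-1)\frac{ds}s,\qquad v_r>0,\quad z_r\ne0 .
\end{equation}

Given such a law and $\lambda>1$ close to one, let $\Xi:=\sum_rz_r\zeta_r$, where the $\zeta_r$ are independent Bernoulli variables with means $v_r\ln\lambda$. Let $\Xi^{(n)}$ be independent copies of $\Xi$. The characteristic function of $\sum_{n\ge0}\lambda^{-n}\Xi^{(n)}$ is
$$\prod_{n\ge0}\prod_{r=1}^R\bigl(1+v_r\ln\lambda\,(e^{i\xi z_r\lambda^{-n}}-1)\bigr).$$
As $\lambda\downarrow1$ it tends to \eqref{Dickman}, by convergence of Riemann sums.

So we can choose $\lambda_j\downarrow1$ and sums $\Xi_j$ of this form with two properties. The probability that some term of $\Xi_j$ is non-zero is less than $\frac12$ and tends to zero. Suitable translates of $Y_j:=\sum_n\lambda_j^{-n}\Xi_j^{(n)}$ converge to $Y$. Let $\phi_j$ and $\phi$ be the characteristic functions of these translates and of $Y$.

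We list the $W_k$ in stages, starting with the scale $b=1$. Stage $j$ consists of $n_j$ steps. In each step we multiply $b$ by $\lambda_j$, and append to the list the terms of an independent copy of $b\,\Xi_j$. Let $b_K$ be the scale of the last step completed by the terms with $k<K$. Then $b_{K+1}/b_K\to1$.

Choose the $n_j$ inductively, so large that the following two conditions hold. First, at the end of stage $j$, the sum of the list divided by $b$ is within L\'evy distance $1/j$ of $Y_j$. Second, $b_K\ge jK$ throughout stage $j+1$. The second condition can be met because within a stage the scale grows exponentially and the number of terms grows linearly.

After $n$ steps of stage $j$, put $c:=\lambda_j^{-n}$. The sum of the list divided by $b$ has, after a translation, the characteristic function
$$\tilde\phi_{j-1}(c\xi)\,\phi_j(\xi)/\phi_j(c\xi),$$
where $\tilde\phi_j\to\phi$ locally uniformly by the first condition. By (L1), this tends to $\phi(\xi)$ as $j\to\infty$, uniformly in $c\in(0,1]$. The terms of an incomplete step all vanish with probability tending to one.
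\end{proof}

\subsection{Proof of Theorem \ref{ThLaws}(b)}
Take $H_k,\rho_k,b_K$ from Lemma \ref{LmBernoulli}, indexed by $k\ge2$. Put $\delta_k:=2^{-k}\rho_k$, and define $\alpha$ by
$$a_1=a_2=1,\qquad a_{k+1}:=\lceil|H_k|/\delta_k\rceil\quad(k\ge2).$$
Let $\iota_k\in\{\pm1\}$ be the sign of $(-1)^kH_k$. By Lemma \ref{LmDigits} there are $\beta,\gamma\in[0,1)$ such that
$$\|q_k\beta-\delta_k\|\le\frac4{a_{k+1}},\qquad\|q_k\gamma-\iota_k\rho_k\|\le\frac4{a_{k+1}}\qquad\text{for all }k.$$
Let $f:=1_{[0,\beta)}-1_{[\gamma,\gamma+\beta)}$, where the arcs are taken modulo one.

Let $\fh$ be the primitive of $h$ with mean zero, and put
$$\Gamma(t;u,v):=\fh(t-u)-\fh(t)-\fh(t-u-v)+\fh(t-v).$$
Since $f_\beta=h(\cdot-\beta)-h$, we have $q_k\theta_k\Phi_k(t)=\Gamma(t;q_k\beta,q_k\gamma)$. The function $\Gamma$ is Lipschitz on $\T^3$, and $1/\omega_k=a_{k+1}+O(1)$. By Lemma \ref{LmPhi}(a),
$$\Psi_k(t)=(-1)^ka_{k+1}\,\Gamma(t;\delta_k,\iota_k\rho_k)+O(1).$$

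The $t$-derivative of $\Gamma(t;\delta_k,\iota_k\rho_k)$ is $1_{[0,\delta_k)}-1_{[\iota_k\rho_k,\,\iota_k\rho_k+\delta_k)}$. So up to an additive constant, this function equals $\iota_k\delta_k$ on an arc of length $\rho_k-\delta_k$, and $0$ on an arc of length $1-\rho_k-\delta_k$. Also $(-1)^k\iota_ka_{k+1}\delta_k=H_k+O(1)$. Therefore $X_k$ and $W_k$ can be coupled so that, for some constants $c_k'$,
$$X_k=c_k'+W_k+O(1)$$
outside an event of probability at most $2\delta_k$.

Now $\sum\delta_k<\infty$, $G_K=O(K)$ and $b_K/K\to\infty$. So $Z_K$ satisfies (i) with the limit $Y$, and $b_{K+1}/b_K\to1$. By Theorems \ref{ThOrbits}(a) and \ref{ThCriterion}, the ergodic sums of $f$ satisfy a TDLT with limit $Y$ on some orbit.\hfill$\Box$

\end{document}
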